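\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\power}{\mathscr{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\otp}{otp}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
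\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newtheorem*{rk}{Remark}

\title{Maximal $\theta$-independent families and strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zorn's lemma does not apply to $\theta$-independent families when $\theta$ is uncountable. We show that its conclusion can hold nonetheless: relative to a supercompact cardinal, there is an inaccessible $\theta$ such that every $\theta$-independent family is contained in a maximal one. Under $\GCH$ this property is equivalent to a form of strong compactness in Cohen extensions. A strongly compact $\theta$ suffices for a model in which every cardinal of cofinality at least $\theta$ carries a uniform maximal $\theta$-independent family, answering a question of Ryan-Smith. We also sharpen Ryan-Smith's construction from a $\theta^+$-strongly compact cardinal and prove converses to it.
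\end{abstract}

\maketitle

\section{Introduction}

Kunen \cite{Kun} discovered that maximality for infinitary independent families is a large cardinal phenomenon. Fix a regular uncountable cardinal $\theta$. A family $\calA$ of at least $\theta$ subsets of a set $X$ is \emph{$\theta$-independent} if none of its \emph{Boolean combinations}
\[
\calA^p=\{x\in X\mid(\forall A\in\dom p)\,(x\in A\leftrightarrow p(A)=1)\}
\]
is empty, where $p$ ranges over the partial functions $\calA\to2$ of size less than $\theta$. Kunen proved that the existence of a maximal such family is equiconsistent with that of a measurable cardinal. He also remarked that a strongly compact cardinal yields maximal $\aleph_1$-independent families on arbitrarily large sets.

Ryan-Smith \cite[Theorem~A]{RS} proved the following form of that remark. If $\kappa>\theta$ is $\theta^+$-strongly compact and $2^{<\kappa}=\kappa$, then $\Add(\theta,\kappa)$ forces that each $\lambda$ with $\cf(\lambda)\geq\kappa$ carries a maximal $\theta$-independent family. Questions 5.1--5.3 of that paper ask, among other things, whether a strongly compact $\kappa$ allows one to reach $\theta=\kappa$, whether a strong cardinal would do in the theorem, and how strong a proper class of these families is.

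One maximal family can be padded out to any larger underlying set (Proposition~\ref{prop:pad}), so we count only \emph{uniform} families, those whose Boolean combinations all have size $\abs X$. Uniform maximal families exist on arbitrarily large sets exactly when there are maximal families of arbitrarily large cardinality (see Fact~\ref{fact:kunen}).

Our first theorem removes the arithmetic hypothesis from Ryan-Smith's result, widens the range of $\lambda$, and shows that neither the new range nor the large cardinal can be improved. For the converses we assume
\begin{equation}\label{eq:small}\tag{$\dagger$}
\theta^{<\theta}=\theta\text{, and there is no weakly inaccessible cardinal in }[\theta,2^\theta].
\end{equation}
This holds under $\GCH$ whenever $\theta$ is a successor. Some such assumption is needed, as the ground model might already contain the families.

\begin{thmintro}[Section~\ref{ss:spectrum}]
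If $\kappa>\theta$ is $\theta^+$-strongly compact, then $\Add(\theta,2^{<\kappa})$ forces that there is a uniform maximal $\theta$-independent family on every cardinal that carried a uniform $\theta^+$-complete ultrafilter in the ground model. Under \eqref{eq:small}, no other cardinal acquires one, and $\kappa$ is $\theta^+$-strongly compact if and only if every regular $\lambda\geq\kappa$ does.
\end{thmintro}

Where the singular cardinal hypothesis holds, much less is enough for a converse.

\begin{thmintro}[Section~\ref{ss:necessity}]
Let $\delta>\theta$ be a strong limit cardinal of countable cofinality with $2^\delta=\delta^+$. If there is a maximal $\theta$-independent family of size at least $\delta$, then $\square_\delta$ fails. Under \eqref{eq:small}, a $\theta^+$-strongly compact cardinal exists if and only if $2^\delta=\delta^+$ for all large strong limits $\delta$ of countable cofinality and some $\theta^+$-c.c.\ extension has maximal $\theta$-independent families of arbitrarily large cardinality.
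\end{thmintro}

In particular, strong cardinals do not suffice for Ryan-Smith's theorem once the families are required to be uniform.

Our main result concerns the endpoint $\theta=\kappa$. There one can ask for more than existence, namely that \emph{given} families extend to maximal ones. Call $\theta$ \emph{Cohen-compact} if $\Add(\theta,\mu)$ forces that there is a fine $\theta$-complete ultrafilter on $\power_\theta(\lambda)$ whenever $\lambda,\mu\geq\theta$ satisfy $\lambda^{<\theta}=\lambda$ and $\mu^\lambda=\mu$. By a theorem of Usuba \cite{ADU}, any strongly compact cardinal can be forced to be Cohen-compact.

\begin{thmintro}[Section~\ref{ss:endpoint}]
The cardinal $\theta$ is Cohen-compact if and only if every $\theta$-independent family $\calA$ whose Boolean combinations have size at least $\abs\calA^{<\theta}$ is contained in a maximal one. In that case every $\lambda$ with $\cf(\lambda)\geq\theta$ carries a uniform maximal $\theta$-independent family. If $\GCH$ holds from $\theta$ onwards, then $\theta$ is Cohen-compact if and only if every $\theta$-independent family is contained in a maximal one.
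\end{thmintro}

The condition $\cf(\lambda)\geq\theta$ is necessary in $\ZFC$, as Eskew and Fischer observed \cite{EF}, so this is the largest possible range. Their paper is the closest earlier work on the endpoint: from a supercompact $\theta$ they obtain a maximal $\theta$-independent family on $\theta$ itself, whose existence survives a wide class of forcings. Our converses are not equiconsistency results; Section~\ref{s:remains} says what is missing.

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes notation and collects the results that we quote. Section~\ref{s:keys} contains three keys, one for constructing maximal families and two for extracting ideals and ultrafilters from them. In Section~\ref{s:locks} we use them to prove the three theorems, and Section~\ref{s:remains} lists open problems.

\section{Preliminaries}\label{s:prelim}

Our base theory is $\ZFC$, and $\theta$ is always regular and uncountable. Unexplained notions can be found in \cite{Jech}.

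\subsection{Forcing}
Let $\bbC(Y)$ be the set of partial functions $Y\to2$ of size less than $\theta$, with $q\leq p$ if $q\supseteq p$. For $\abs Y=\mu\geq\theta$ this is $\Add(\theta,\mu)$. It is $\theta$-closed and $(\theta^{<\theta})^+$-c.c. We write $\bbB(Y)$ for its Boolean completion and $b_y$ for the condition $\{\tup{y,1}\}$. A generic filter is identified with the ultrafilter that it generates on $\bbB(Y)$.

If $Y'\subseteq Y$, then $\bbB(Y')$ is a complete subalgebra of $\bbB(Y)$, and we call $Y'$ a \emph{support} of each of its elements. If $\theta^{<\theta}=\theta$, every element has a support of size at most $\theta$, so $\abs{\bbB(Y)}\leq\abs Y^\theta$ for infinite $Y$.

A Boolean homomorphism is \emph{$\theta$-complete} if it preserves meets of fewer than $\theta$ elements. Let $\dot\calU$ be a $\bbC(Y)$-name for an ultrafilter on $\power(X)^V$ that is closed under intersections of fewer than $\theta$ sets. Then $Z\mapsto\|\check Z\in\dot\calU\|$ is a $\theta$-complete homomorphism $\power(X)\to\bbB(Y)$. Conversely, such a homomorphism pulls the generic filter back to such an ultrafilter.

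\subsection{Independent families}
We usually index our families as $\calA=\tup{A_y\mid y\in Y}$, so that $\calA^p$ is defined for $p\in\bbC(Y)$. We say that $\calA$ is \emph{independent} if no $\calA^p$ is empty, with no requirement on $\abs Y$. In that case $p$ and $q$ are compatible if and only if $\calA^p\cap\calA^q\neq\emptyset$. If $\lambda^{<\theta}=\lambda\geq\theta$, Hausdorff's construction gives a uniform $\theta$-independent family of size $2^\lambda$ on $\lambda$.

A set $Z\subseteq X$ is \emph{dense below $p$} if it meets $\calA^q$ for all $q\leq p$, and \emph{dense} if it is dense below $\emptyset$. A $\theta$-independent family is maximal exactly when, for each $Z\subseteq X$, some $\calA^p$ is contained in or disjoint from $Z$. Equivalently, $X$ is not the union of two disjoint dense sets. The family is \emph{globally maximal} if, for each $Z$, such $p$ are dense in $\bbC(Y)$.

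\begin{prop}\label{prop:pad}
If $X$ carries a maximal $\theta$-independent family, then so does every $X'\supseteq X$.
\end{prop}

\begin{proof}
Let $\calA$ be the family and fix $x_0\in X$. Pull $\calA$ back along the retraction $X'\to X$ that sends all new points to $x_0$. Given $Z\subseteq X'$, take $p$ with $\calA^p$ contained in or disjoint from $Z\cap X$, and extend $p$ so that $x_0\notin\calA^p$. The preimage of $\calA^p$ is then $\calA^p$ itself.
\end{proof}

An ideal on $X$ is \emph{uniform} if it contains all sets of size less than $\abs X$, and an ultrafilter is uniform if its dual ideal is.

\begin{fact}[{\cite{Kun}; \cite[Proposition~4, Lemmas~5 and~9]{EF}}]\label{fact:kunen}
Let $\calA=\tup{A_y\mid y\in Y}$ be a maximal $\theta$-independent family on $X$. Then $\theta^{<\theta}=\theta$, and the following hold.
\begin{enumerate}
\item For some $p$, the family $\tup{A_y\cap\calA^p\mid y\in Y\setminus\dom p}$ is uniform and globally maximal on $\calA^p$.
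\item If $\calA$ is globally maximal, then $h_\calA(Z)=\bigvee\{p\mid\calA^p\subseteq Z\}$ is a $\theta$-complete homomorphism $\power(X)\to\bbB(Y)$ with $h_\calA(A_y)=b_y$. Its kernel $\calI_\calA$ consists of the sets that contain no $\calA^p$. This ideal is $\theta^+$-saturated and precipitous, and its completeness is a weakly inaccessible cardinal $\rho\geq\theta$.
\item If $\calA$ is uniform, then $\abs X<\abs Y^{<\theta}\leq2^{\abs X}$.
\end{enumerate}
\end{fact}

\subsection{Large cardinals}
Following Bagaria and Magidor \cite{BM1}, for uncountable $\rho\leq\kappa$ we say that $\kappa$ is \emph{$\rho$-strongly compact} if each $\power_\kappa(\lambda)$ with $\lambda\geq\kappa$ carries a fine $\rho$-complete ultrafilter. We say that $\theta$ is \emph{strongly compact up to $\lambda$} if $\power_\theta(\lambda)$ carries a fine $\theta$-complete ultrafilter. We use two theorems of Usuba, the first of which generalises one of Ketonen \cite{Ket}.

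\begin{thm}[{\cite[Theorem~1.2]{Usu}}]\label{thm:ketonen}
For uncountable $\rho\leq\kappa$, the cardinal $\kappa$ is $\rho$-strongly compact if and only if every regular $\lambda\geq\kappa$ carries a uniform $\rho$-complete ultrafilter.
\end{thm}

\begin{thm}[{\cite[Theorem~3.1]{ADU}}]\label{thm:usuba}
If $\kappa$ is strongly compact, there is a forcing extension in which $\kappa$ is strongly compact and remains so after forcing with any $\Add(\kappa,\mu)$.
\end{thm}

An ultrafilter $\calU$ on $X$ is \emph{$(\kappa,\lambda)$-regular} if there are $s_x\in\power_\kappa(\lambda)$, for $x\in X$, such that $\{x\mid\xi\in s_x\}\in\calU$ for all $\xi<\lambda$. The next lemma goes back to \cite{Ket}.

\begin{lem}\label{lem:regular}
Let $\rho$ be uncountable, $\kappa\leq\lambda$, and $\lambda$ regular. Let $j\colon V\to M$ be the ultrapower by a $\rho$-complete ultrafilter, and put $\gamma=\sup j[\lambda]$. If $\gamma<j(\lambda)$ and $\cf^M(\gamma)<j(\kappa)$, then $\lambda$ carries a uniform $\rho$-complete $(\kappa,\lambda)$-regular ultrafilter. Both inequalities hold if $j$ comes from a fine ultrafilter on $\power_\kappa(\lambda)$.
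\end{lem}

\begin{proof}
The ultrafilter $\{Z\subseteq\lambda\mid\gamma\in j(Z)\}$ is uniform and $\rho$-complete. For $\beta<\lambda$ fix a cofinal $c_\beta\subseteq\beta$ of order type $\cf(\beta)$, and let $c=j(\tup{c_\beta\mid\beta<\lambda})(\gamma)$. Choose an increasing sequence $\tup{\alpha_\xi\mid\xi<\lambda}$ in $\lambda$ such that $c$ meets every interval $[j(\alpha_\xi),j(\alpha_{\xi+1}))$. Regularity is witnessed by $s_\beta=\{\xi\mid c_\beta\cap[\alpha_\xi,\alpha_{\xi+1})\neq\emptyset\}$ for $\cf(\beta)<\kappa$, with $s_\beta=\emptyset$ otherwise.

For a fine ultrafilter, $j[\lambda]\subseteq[\id]\subseteq j(\lambda)$ and $\abs{[\id]}^M<j(\kappa)$. This gives both inequalities.
\end{proof}

\section{Keys}\label{s:keys}

The first key is Kunen's device for passing from ideals to maximal families; compare \cite[Lemma~8]{EF} and \cite[Lemma~3.1]{RS}. We need a version in which part of the family is prescribed.

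\begin{lem}\label{lem:build}
Let $Y$ be the disjoint union of $K$ and $L$, with $\abs L\geq\theta$. Let $h\colon\power(X)\to\bbB(Y)$ be a $\theta$-complete homomorphism whose range contains every $b_y$, and whose kernel has a $\subseteq$-cofinal subset of size at most $\abs L$. Given sets $A_y$ with $h(A_y)=b_y$ for $y\in K$, we can choose $A_y$ for $y\in L$ so that $\calA=\tup{A_y\mid y\in Y}$ is a maximal $\theta$-independent family with no Boolean combination in $\ker h$.
\end{lem}

\begin{proof}
List the cofinal subset as $\tup{N_y\mid y\in L}$, with each member appearing at least $\theta$ times. For $y\in L$ choose $A_y$ disjoint from $N_y$ with $h(A_y)=b_y$. By $\theta$-completeness, $h(\calA^p)=p\neq0$ for every $p$.

Let $Z\subseteq X$. Replacing $Z$ by its complement if necessary, there is a condition $p\leq h(Z)$. Then $\calA^p\setminus Z\in\ker h$, so $\calA^p\setminus Z\subseteq N_y$ for some $y\in L\setminus\dom p$. Hence $\calA^p\cap A_y\subseteq Z$.
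\end{proof}

The second key, which rests on Tarski's theorem about atoms of saturated ideals, recovers ultrafilters in the ground model.

\begin{lem}\label{lem:descent}
Assume \eqref{eq:small}, and let $V[G]$ be an extension by a $\theta^+$-c.c.\ forcing in which $\theta$ remains regular. Suppose that, in $V[G]$, the cardinal $\lambda$ carries a uniform $\theta^+$-saturated ideal that is $\rho$-complete for some weakly inaccessible $\rho\geq\theta$. Then $\lambda$ carries a uniform $\theta^+$-complete ultrafilter in $V$.
\end{lem}

\begin{proof}
Since $\rho$ is weakly inaccessible in $V$, we have $\rho>(2^\theta)^V$. Let $p$ force the hypothesis for $\dot\calI$ and $\check\rho$. In $V$, the ideal $\calJ=\{Z\subseteq\lambda\mid p\Vdash\check Z\in\dot\calI\}$ is uniform and $(2^\theta)^+$-complete.

It is also $\theta^+$-saturated. Otherwise take $\calJ$-positive sets $Z_\alpha$, for $\alpha<\theta^+$, with pairwise intersections in $\calJ$, and choose $p_\alpha\leq p$ forcing $\check Z_\alpha\notin\dot\calI$. By the chain condition, some $q\leq p$ forces that $\theta^+$ many $p_\alpha$ lie in the generic filter. This contradicts the saturation of $\dot\calI$.

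Suppose that every positive set splits into two positive sets. Build $Z_t$ for $t\in2^{<\theta^+}$, starting with $\lambda$, intersecting at limits, and splitting each $Z_t$ into two pieces, both positive if $Z_t$ is. By saturation every branch reaches a member of $\calJ$. So $\lambda$ is a union of at most $2^\theta$ members of $\calJ$, which is impossible. Thus some positive $Z$ does not split, and $\{W\subseteq\lambda\mid Z\setminus W\in\calJ\}$ is the required ultrafilter.
\end{proof}

The third key shows that a large maximal family leaves a trace just above each smaller strong limit of countable cofinality.

\begin{lem}\label{lem:trace}
Let $\delta>\theta$ be a strong limit cardinal of countable cofinality, and let $\calA$ be a globally maximal $\theta$-independent family on $X$ with $\abs\calA\geq\delta$. There are a cardinal $\nu\in(\delta,2^\delta]$, a set $Z\notin\calI_\calA$, and $f\colon Z\to\nu$ such that $f^{-1}[N]\in\calI_\calA$ whenever $\abs N<\nu$.
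\end{lem}

\begin{proof}
Take distinct $A_\alpha\in\calA$ for $\alpha<\delta$, and let $\pi(x)=\{\alpha<\delta\mid x\in A_\alpha\}$. Choose $Z\notin\calI_\calA$ with $\nu=\abs{\pi[Z]}$ least. Let $f$ be $\pi\restriction Z$ followed by a bijection onto $\nu$. Then $\nu\leq2^\delta$, and the condition on preimages holds by minimality.

The set $Z$ contains some $\calA^p$. By independence, the sets $\{a\in\pi[Z]\mid\alpha\in a\}$ with $A_\alpha\notin\dom p$ are pairwise distinct. Hence $2^\nu\geq\delta$, and so $\nu\geq\delta$. If $\nu=\delta$, then $Z$ would be a countable union of members of $\calI_\calA$. Therefore $\nu>\delta$.
\end{proof}

Here $\{N\subseteq\nu\mid f^{-1}[N]\in\calI_\calA\}$ is a uniform $\theta^+$-saturated ideal on $\nu$, at least as complete as $\calI_\calA$.

\section{Locks}\label{s:locks}

\subsection{The spectrum after Cohen forcing}\label{ss:spectrum}
Let $\calS$ be the class of infinite cardinals that carry a uniform $\theta^+$-complete ultrafilter in $V$. The forcing argument below is that of \cite{Kun,RS}. The gain comes from the choice of ultrafilter.

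\begin{thmalph}\label{thm:A}
Let $\kappa>\theta$ be a cardinal.
\begin{enumerate}
\item Suppose that $\kappa$ is $\theta^+$-strongly compact. Then $\calS$ contains every $\lambda$ with $\cf(\lambda)\geq\kappa$, and every $\lambda>\kappa$ with $\cf(\lambda)\in\calS$. After forcing with $\Add(\theta,2^{<\kappa})$, every $\lambda\in\calS$ carries a uniform maximal $\theta$-independent family, of size $2^\lambda$ if $\lambda\geq\kappa$. For $\lambda\geq2^\kappa$ the same is true after forcing with $\Add(\theta,\kappa)$.
\item Assume \eqref{eq:small}. In a $\theta^+$-c.c.\ extension in which $\theta$ is regular, only members of $\calS$ can carry uniform maximal $\theta$-independent families. Hence $\kappa$ is $\theta^+$-strongly compact if and only if $\Add(\theta,2^{<\kappa})$ forces that every regular $\lambda\geq\kappa$ carries one.
\end{enumerate}
\end{thmalph}

\begin{proof}
(1) We first find a uniform $\theta^+$-complete $(\kappa,\lambda)$-regular ultrafilter $\calU$ on each $\lambda$ in question. For regular $\lambda\geq\kappa$, use Lemma~\ref{lem:regular}. For $\lambda\in\calS$ with $\lambda\leq\kappa$, any uniform $\theta^+$-complete ultrafilter will do, with $s_\beta=\beta$.

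Since $\lambda\in\calS$ implies $\cf(\lambda)\in\calS$, there remains the case of a singular $\lambda>\kappa$ whose cofinality carries a uniform $\theta^+$-complete ultrafilter $\calD$. Take an increasing sequence of regular $\lambda_i\geq\kappa$, for $i<\cf(\lambda)$, cofinal in $\lambda$. Take suitable ultrafilters $\calU_i$ on $\lambda_i$, with witnesses $s^i_\beta$. On $\{\tup{i,\beta}\mid\beta<\lambda_i\}$, a set of size $\lambda$, put
\[
Z\in\calU\iff\{i\mid\{\beta\mid\tup{i,\beta}\in Z\}\in\calU_i\}\in\calD.
\]
This is uniform and $\theta^+$-complete, and the sets $s^i_\beta$ witness its regularity.

Now let $\mu=2^{<\kappa}$, and let $\tup{s_\beta\mid\beta<\lambda}$ witness the regularity of $\calU$. Fix injections $e_\beta\colon\power(s_\beta)\to\mu$. The functions $f_a(\beta)=e_\beta(a\cap s_\beta)$, for $a\subseteq\lambda$, are pairwise distinct modulo $\calU$.

If $\lambda\geq2^\kappa$, we can obtain $2^\lambda$ such functions into $\kappa$. Let $\calW$ be a fine $\theta^+$-complete ultrafilter on $\power_\kappa(2^{<\kappa})$, a set of size at most $\lambda$. Replace $\calU$ by the uniform ultrafilter $\{Z\mid\{\beta\mid\{s\mid\tup{\beta,s}\in Z\}\in\calW\}\in\calU\}$, and $f_a$ by $\tup{\beta,s}\mapsto\otp(s\cap f_a(\beta))$. These functions are still pairwise distinct modulo the ultrafilter, so in this case we may equally take $\mu=\kappa$.

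In either case we have a uniform $\theta^+$-complete $\calU$ on $\lambda$ whose ultrapower $j\colon V\to M$ satisfies $\abs{j(\mu)}\geq2^\lambda$. Put $Y=j(\mu)\setminus j[\mu]$. Then $\abs Y\geq2^\lambda$. This is clear if $2^\lambda>\mu$. Otherwise fix an injection $\pi\colon\lambda\times\mu\to\mu$; the functions $\beta\mapsto\pi(\beta,\alpha)$ represent $\mu$ distinct members of $Y$.

Let $G\times H$ be $V$-generic for $\bbC(\mu)\times\bbC(Y)$. As $j$ has critical point above $\theta$ and $M$ is closed under $\theta$-sequences, we have $j(\bbC(\mu))=\bbC(j(\mu))$, and $j$ acts pointwise on conditions. So $j[G]$ and $H$ generate a generic filter $G^*$ for this forcing, and $j$ lifts to $\hat\jmath\colon V[G]\to M[G^*]$. In $V[G]$, define a $\theta$-complete homomorphism $h\colon\power(\lambda)\to\bbB(Y)$ by
\[
h(Z)=\|[\id]_\calU\in\hat\jmath(Z)\|.
\]
If $y=[f]_\calU\in Y$, then $h(\{\beta\mid(\bigcup G)(f(\beta))=1\})=b_y$.

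The kernel of $h$ is generated by the dual ideal of $\calU$. It certainly contains that ideal. Conversely, if $h(\dot Z^G)=0$, then for some $p\in G$ the condition $j(p)$ forces $[\id]_\calU\notin j(\dot Z)$. This atomic forcing statement is absolute to $M$, so $\{\beta\mid p\Vdash\beta\notin\dot Z\}\in\calU$ by \L o\'s's theorem. Thus $\ker h$ has a cofinal subset of size at most $\abs Y$, and Lemma~\ref{lem:build}, with $K=\emptyset$, gives a maximal family indexed by $Y$.

There is a measurable cardinal in $(\theta,\lambda]$, so $\theta^{<\theta}<\lambda$. By the chain condition, $\lambda$ remains a cardinal, and each subset of $\lambda$ of size less than $\lambda$ is covered by one in $V$. Hence $\ker h$ is uniform, and so is the family. If $\lambda\geq\kappa$, then $\abs{\bbC(\mu)}\leq2^\lambda$. Counting nice names shows that $2^\lambda$ is unchanged, so the family has size $2^\lambda$.

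(2) If $\lambda$ carries a uniform maximal family in the extension, then by Fact~\ref{fact:kunen} it carries a uniform globally maximal family $\calA$. The ideal $\calI_\calA$ is uniform, so $\lambda\in\calS$ by Lemma~\ref{lem:descent}. Under \eqref{eq:small}, the forcing $\Add(\theta,2^{<\kappa})$ is $\theta^+$-c.c.\ and preserves cofinalities. The equivalence therefore follows from (1) and Theorem~\ref{thm:ketonen}.
\end{proof}

\subsection{Arbitrarily large families}\label{ss:necessity}
In this subsection a \emph{test cardinal} is a strong limit cardinal above $\theta$ of countable cofinality. The arguments for reflection and for $2^\delta=\delta^+$ below are those of Solovay \cite{Sol} and of Bagaria and Magidor \cite{BM2}. It is Lemma~\ref{lem:trace} that lets us apply the first of them to an arbitrary large family.

\begin{thmalph}\label{thm:B}
\leavevmode
\begin{enumerate}
\item Let $\delta$ be a test cardinal with $2^\delta=\delta^+$. If there is a maximal $\theta$-independent family of size at least $\delta$, then $\square_\delta$ fails and $\AD$ holds in $L(\mathbb R)$.
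\item Assume \eqref{eq:small}. There is a $\theta^+$-strongly compact cardinal if and only if both of the following hold: $2^\delta=\delta^+$ for all sufficiently large test cardinals $\delta$; and in some $\theta^+$-c.c.\ set-generic extension, $\theta$ is regular and there are maximal $\theta$-independent families of arbitrarily large cardinality.
\end{enumerate}
\end{thmalph}

\begin{proof}
(1) We may take the family $\calA$ to be globally maximal. Let $Z$ and $f\colon Z\to\delta^+$ be given by Lemma~\ref{lem:trace}. Force with $\power(X)/\calI_\calA$ below $Z$, and let $j\colon V\to M\subseteq V[H]$ be the generic ultrapower. Then $\gamma=\sup j[\delta^+]\leq[f]<j(\delta^+)$.

Let $E\in V$ be a stationary subset of $\delta^+$ consisting of ordinals of countable cofinality. The forcing is $\theta^+$-c.c., so in $V[H]$ the cardinal $\delta^+$ is regular and $E$ is stationary. In particular $\cf^M(\gamma)>\omega$. If $C\in M$ is club in $\gamma$, then $C$ is unbounded in $\sup j[\alpha]$ for club many $\alpha<\delta^+$. For such an $\alpha$ in $E$, we have $j(\alpha)=\sup j[\alpha]\in C\cap j(E)$. So $j(E)$ reflects at $\gamma$ in $M$, and by elementarity $E$ reflects in $V$.

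Since $\square_\delta$ yields a non-reflecting $E$, it fails. Steel \cite{Steel} proved that the failure of square at a singular strong limit cardinal implies $\AD^{L(\mathbb R)}$.

(2) Let $\kappa$ be $\theta^+$-strongly compact. Theorem~\ref{thm:A} provides the extension. If $\delta>\kappa$ is a test cardinal, Lemma~\ref{lem:regular} gives $\delta^+$ sets of size less than $\kappa$ such that each countable subset of $\delta$ lies inside one of them. So $2^\delta=\delta^{\aleph_0}\leq\delta^+\cdot2^\kappa=\delta^+$.

Conversely, suppose that the two conditions hold, with forcing $\bbP$, but no cardinal is $\theta^+$-strongly compact. For each cardinal $\nu>\theta$, let $F(\nu)\geq\nu$ be least such that $\power_\nu(F(\nu))$ has no fine $\theta^+$-complete ultrafilter. Choose a test cardinal $\delta>\abs\bbP$ that is closed under $F$ and satisfies $2^\delta=\delta^+$. In the extension, $\delta$ is still a test cardinal and $2^\delta=\delta^+$. By Fact~\ref{fact:kunen} and Lemmas~\ref{lem:trace} and~\ref{lem:descent}, $\delta^+\in\calS$.

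Let $j\colon V\to M$ be the ultrapower by a uniform $\theta^+$-complete ultrafilter on $\delta^+$, and let $\gamma=\sup j[\delta^+]<j(\delta^+)$. As $j(\delta)$ is singular in $M$,
\[
\cf^M(\gamma)<j(\delta)=\sup j[\delta].
\]
Thus $\cf^M(\gamma)<j(\nu)$ for some cardinal $\nu\in(\theta,\delta)$. Lemma~\ref{lem:regular} gives a $\theta^+$-complete $(\nu,\delta^+)$-regular ultrafilter. Its image under $\beta\mapsto s_\beta\cap F(\nu)$ is a fine ultrafilter on $\power_\nu(F(\nu))$, a contradiction.
\end{proof}

\begin{rk}
Suppose that $V$ satisfies $\GCH$ and $\square_\delta$ for all singular $\delta$. By \cite{SZ}, this holds in the canonical Jensen-indexed extender models with strong or Woodin cardinals. Both statements persist at all large test cardinals after set forcing. So no set-generic extension of $V$ has maximal $\theta$-independent families of arbitrarily large cardinality, for any $\theta$. For uniform families, this answers the second half of \cite[Question~5.2]{RS} negatively.
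\end{rk}

\subsection{Extending families to maximal ones}\label{ss:endpoint}

\begin{defn}
The cardinal $\theta$ is \emph{Cohen-compact} if $\Add(\theta,\mu)$ forces that $\theta$ is strongly compact up to $\lambda$ whenever $\lambda,\mu\geq\theta$ satisfy $\lambda^{<\theta}=\lambda$ and $\mu^\lambda=\mu$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $\theta$ be Cohen-compact. Then $\theta$ is inaccessible, and $\lambda^{<\theta}=\lambda$ whenever $\cf(\lambda)\geq\theta$. Moreover, for $\Lambda\geq\theta$:
\begin{enumerate}
\item if $\Lambda^\theta=\Lambda$, then $\Add(\theta,\Lambda)$ forces that $\theta$ is measurable;
\item if $\Lambda^{<\theta}=\Lambda$, then $\Add(\theta,2^\Lambda)$ forces that any family of at most $\Lambda$ subsets of a set, in which fewer than $\theta$ members always have a common point, is contained in a $\theta$-complete ultrafilter.
\end{enumerate}
\end{lem}

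\begin{proof}
The cardinal $\theta$ is measurable in a Cohen extension, so it is inaccessible in $V$. Hence Cohen extensions preserve cofinalities, and (1) is the case $\lambda=\theta$ of the definition. For (2), list the family as $\tup{Z_\xi\mid\xi<\Lambda}$, choose $x_s\in\bigcap_{\xi\in s}Z_\xi$ for $s\in\power_\theta(\Lambda)$, and take the image of a fine ultrafilter under $s\mapsto x_s$.

If $\lambda\geq\theta$ is regular, pass to a Cohen extension in which $\theta$ is strongly compact up to $\lambda$. By Lemma~\ref{lem:regular}, there are $\lambda$ members of $\power_\theta(\lambda)$ such that every member is a subset of one of them. So $\lambda^{<\theta}=\lambda$ there, and hence in $V$. For singular $\lambda$ with $\cf(\lambda)\geq\theta$, note that each member of $\power_\theta(\lambda)$ is bounded.
\end{proof}

To apply Lemma~\ref{lem:build} we need an ultrafilter that computes exactly the Cohen generic from which it is defined. Lemma~\ref{lem:basic}(2) gives one that computes a prescribed part of the generic, but it may depend on further coordinates. We remove this circularity by repeating the construction $\theta$ times and taking a limit.

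\begin{prop}\label{prop:main}
Let $\theta$ be Cohen-compact, $\lambda\geq\theta$, and $\Lambda=2^\lambda$. Let $\calA=\tup{A_y\mid y\in K}$ be independent on $X$, with $\abs K\leq\Lambda$. Suppose that $X_\alpha$, for $\alpha<\theta$, are pairwise disjoint subsets of $X$ of size at most $\lambda$, and that each $\tup{A_y\cap X_\alpha\mid y\in K}$ can be enlarged by $\Lambda$ further sets to an independent family on $X_\alpha$. Then $\calA$ can be enlarged by $\Lambda$ further sets to a maximal $\theta$-independent family on $X$.

If also $\cf(\lambda)\geq\theta$ and the Boolean combinations of the families on the $X_\alpha$ have size $\lambda$, then we can arrange that those of the maximal family have size at least $\lambda$.
\end{prop}

\begin{proof}
Fix $Y\supseteq K$ of size $2^\Lambda$. We build an increasing chain $\tup{Y_\alpha\mid\alpha<\theta}$ with $K\subseteq Y_\alpha\subseteq Y$ and $\abs{Y_\alpha\setminus K}=\Lambda$, choosing $Y_0$ arbitrarily and taking unions at limits.

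Given $Y_\alpha$, index the enlarged family on $X_\alpha$ as $\calA_\alpha=\tup{A^\alpha_y\mid y\in Y_\alpha}$, where $A^\alpha_y=A_y\cap X_\alpha$ for $y\in K$. Let $H\subseteq\bbC(Y)$ be generic. The sets $(\calA_\alpha)^p$ with $p\in H\cap\bbC(Y_\alpha)$ are non-empty, number at most $\Lambda$, and are closed under intersections of fewer than $\theta$. By Lemma~\ref{lem:basic}(2), they lie in a $\theta$-complete ultrafilter in $V[H]$. Under the additional hypothesis, we apply this instead to the sets $(\calA_\alpha)^p\setminus N$ with $N\in\power_\lambda(X_\alpha)^V$.

A name for this ultrafilter gives a $\theta$-complete homomorphism $h_\alpha\colon\power(X_\alpha)\to\bbB(Y)$ in $V$, with $h_\alpha(A^\alpha_y)=b_y$ for $y\in Y_\alpha$. It takes at most $\Lambda$ values, so we may choose $Y_{\alpha+1}$ to be a support of all of them.

Let $Y^*=\bigcup_{\alpha<\theta}Y_\alpha$. Every $h_\alpha$ maps into $\bbB(Y^*)$. Since $\abs{Y^*}=\Lambda=\Lambda^\theta$, Lemma~\ref{lem:basic}(1) provides a $\bbC(Y^*)$-name $\dot\calD$ for a non-principal $\theta$-complete ultrafilter on $\theta$. With $\dot H$ naming the generic filter, define $h\colon\power(X)\to\bbB(Y^*)$ by
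\[
h(Z)=\bigl\|\{\alpha<\theta\mid h_\alpha(Z\cap X_\alpha)\in\dot H\}\in\dot\calD\bigr\|.
\]
A $\calD$-limit of ultrafilters closed under intersections of fewer than $\theta$ sets is again such an ultrafilter. So $h$ is a $\theta$-complete homomorphism.

If $y\in K$, then $h(A_y)=b_y$. If $y\in Y^*\setminus K$, the set $Z=\bigcup\{A^\alpha_y\mid y\in Y_\alpha\}$ satisfies $h_\alpha(Z\cap X_\alpha)=b_y$ for all large $\alpha$, so $h(Z)=b_y$. The kernel of $h$ contains the complement of $\bigcup_\alpha X_\alpha$, so it has a cofinal subset of size at most $\Lambda$. Under the additional hypothesis it contains all sets of size less than $\lambda$. Now apply Lemma~\ref{lem:build} with $L=Y^*\setminus K$.
\end{proof}

A large family may leave no evident room for new sets. The next two lemmas show that it either is nearly maximal or leaves a great deal of room.

\begin{lem}\label{lem:dichotomy}
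Let $\theta$ be Cohen-compact, and let $\calA=\tup{A_y\mid y\in K}$ be $\theta$-independent on $X$. Either $\calA$ can be made maximal by adding at most one set, or $X$ has $\theta$ pairwise disjoint dense subsets.
\end{lem}

\begin{proof}
Suppose first that there are $p$ and $Z$ such that $Z$ is dense below $p$, but for no $q\leq p$ does $Z$ split into two sets dense below $q$. We may assume that $Z\subseteq\calA^p$, and that $\calA$ is not maximal, so that $X$ splits into dense sets $X_0$ and $X_1$. No $\calA^q$ with $q\leq p$ is contained in $Z$, since otherwise $X_0$ and $X_1$ would split $Z$ below $q$. Hence $B=Z\cup(X_0\setminus\calA^p)$ and its complement are both dense, and $\calA\cup\{B\}$ is independent. Given $W\subseteq X$, one of $Z\cap W$ and $Z\setminus W$ misses some $\calA^q$ with $q\leq p$. As $B\cap\calA^q=Z\cap\calA^q$, the family $\calA\cup\{B\}$ is maximal.

Now suppose that there are no such $p$ and $Z$. Let $H\subseteq\bbC(K)$ be generic, and call $Z\in\power(X)^V$ \emph{positive} if it meets $\calA^p$ for all $p\in H$. By genericity, a set is positive exactly when it is dense below some $p\in H$. By genericity again, every positive set splits into two positive sets. By Lemma~\ref{lem:basic}(2), a further Cohen forcing over $V[H]$ has a name $\dot\calU$ for a $\theta$-complete ultrafilter on $X$ containing $\calA^p$ for all $p\in H$.

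In $V[H]$ we choose descending conditions $r_i$ of this forcing and pairwise disjoint positive sets $Z_i$, for $i<\theta$, with $r_i\Vdash Z_i\notin\dot\calU$. At step $i$, the set $X\setminus\bigcup_{k<i}Z_k$ belongs to $V$. A lower bound $r$ of the earlier conditions forces it into $\dot\calU$, so it is positive. Split it into two positive sets, and let $r_i\leq r$ force that one of them, $Z_i$, is not in $\dot\calU$.

Back in $V$, take names $\dot Z_i$ forced to form such a sequence. For each $i$, let $E_i\subseteq\bbC(K)$ be a maximal antichain of conditions $p$ deciding $\dot Z_i$, say as $Z_{i,p}$. Then $Z_{i,p}$ is dense below $p$, so
\[
W_i=\bigcup_{p\in E_i}(Z_{i,p}\cap\calA^p)
\]
is dense. If $i\neq k$, $p\in E_i$, $q\in E_k$, and $\calA^p$ meets $\calA^q$, then $p$ and $q$ are compatible, and so $Z_{i,p}\cap Z_{k,q}=\emptyset$. Thus the $W_i$ are pairwise disjoint.
\end{proof}

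\begin{lem}\label{lem:room}
Let $\calA=\tup{A_y\mid y\in K}$ be $\theta$-independent, and let $W$ be the union of pairwise disjoint dense sets $W_i$, for $i<\theta$. Then $\tup{A_y\cap W\mid y\in K}$ can be enlarged by $\abs K$ further sets to an independent family on $W$.
\end{lem}

\begin{proof}
Identify $K$ with $\mu\times\theta$, where $\mu=\abs K$. For $\xi<\mu$ let $C_\xi=\bigcup_{i<\theta}(W_i\cap A_{\xi,i})$. Given $q\in\bbC(K)$ and $r\in\bbC(\mu)$, choose $i$ such that $\dom q$ misses $\mu\times\{i\}$. Extend $q$ to $q'$ by setting $q'(\xi,i)=r(\xi)$ for $\xi\in\dom r$. Any point of $W_i\cap\calA^{q'}$ lies in $\calA^q$ and in the combination of the $C_\xi$ given by $r$.
\end{proof}

\begin{prop}\label{prop:large}
Let $\theta$ be Cohen-compact, and let $\calA$ be $\theta$-independent on $X$. If $\abs\calA=2^{\abs{\calA^p}}$ for some $p$, then $\calA$ is contained in a maximal $\theta$-independent family.
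\end{prop}

\begin{proof}
Write $\calA=\tup{A_y\mid y\in K}$, $\lambda=\abs{\calA^p}$, and $\Lambda=2^\lambda=\abs K$. As $\theta$ is inaccessible, $\lambda\geq\theta$. By Lemma~\ref{lem:dichotomy}, we may assume that there are pairwise disjoint sets $X_\alpha$, for $\alpha<\theta$, each a union of $\theta$ pairwise disjoint dense sets. Lemma~\ref{lem:room} gives sets $C^\alpha_\xi\subseteq X_\alpha$, for $\xi<\Lambda$, that enlarge the trace of $\calA$ on $X_\alpha$ to an independent family.

So Proposition~\ref{prop:main} applies to $\tup{A_y\cap\calA^p\mid y\in K\setminus\dom p}$ and the sets $X_\alpha\cap\calA^p$. It yields $B_\xi\subseteq\calA^p$, for $\xi<\Lambda$, that complete this family to a maximal one on $\calA^p$. Add to $\calA$ the sets $B_\xi\cup(C^0_\xi\setminus\calA^p)$. The result is independent: for $q\in\bbC(K)$ compatible with $p$ use the $B_\xi$, and for other $q$ use the $C^0_\xi$. It is maximal because its combinations include those of the maximal family on $\calA^p$.
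\end{proof}

It remains to recover strong compactness from the extension property. The following recursion is a pointwise form of the master condition arguments of Hamkins \cite{Ham} and Usuba \cite{ADU}. The maximal family takes the place of their preparatory forcing.

\begin{prop}\label{prop:converse}
Suppose that every $\theta$-independent family $\calA$ whose Boolean combinations have size at least $\abs\calA^{<\theta}$ is contained in a maximal one. Then $\theta$ is Cohen-compact.
\end{prop}

\begin{proof}
Fix $\lambda,\mu\geq\theta$ with $\lambda^{<\theta}=\lambda$ and $\mu^\lambda=\mu$. Let $K=\mu\times\theta$. On $\bbC(K)\times\mu$ consider the sets $\{\tup{p,\eta}\mid\tup{y,1}\in p\}$, for $y\in K$. Their combination given by $q$ contains $\{q\}\times\mu$, so they form a family to which the hypothesis applies.

Extend this family to a maximal one and use Fact~\ref{fact:kunen}. We obtain $\theta^{<\theta}=\theta$ and a globally maximal family $\calA=\tup{A_y\mid y\in Y}$ on some $T\subseteq\bbC(K)\times\mu$. It includes the traces of all but fewer than $\theta$ of the original sets. Let $h=h_\calA$, and say that \emph{almost all} $t\in T$ lie in $Z$ if $h(Z)=1$.

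For $t=\tup{p,\eta}\in T$, let $\sigma(t)=\{\xi<\mu\mid(\exists i)\,\tup{\xi,i}\in\dom p\}$, a set of size less than $\theta$. Each $\xi<\mu$ belongs to $\sigma(t)$ for almost all $t$. Indeed, $\{t\mid\xi\in\sigma(t)\}$ contains $\theta$ of the sets $A_y$, and the join of $\theta$ distinct $b_y$ is $1$. Put $X=\power_\theta(\lambda)$ and $x_t=\sigma(t)\cap\lambda$.

By recursion on $\alpha<\lambda^+$, we choose increasing sets $Y_\alpha\subseteq Y$ of size $\mu$ and, for each $t\in T$, descending conditions $q^\alpha_t\in\bbC(Y_\alpha)$. At stage $\alpha$, let $Y_\alpha$ contain the earlier $Y_\beta$ and be a support of
\[
h(\{t\mid q^\beta_t\leq f(x_t)\})\qquad\text{for all }\beta<\alpha\text{ and }f\colon X\to\bbB(Y_\beta).
\]
This is possible because $\abs X=\lambda$ and $\mu^\lambda=\mu$. The \emph{tasks} of stage $\alpha$ are the members of $Y_\alpha\setminus\bigcup_{\beta<\alpha}Y_\beta$ and the functions $f\colon X\to\bbB(Y_\alpha)$. Number them injectively by ordinals below $\mu$.

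Given $t$, start from $\bigcup_{\beta<\alpha}q^\beta_t$. If $\alpha\notin\sigma(t)$, this is $q^\alpha_t$. If $\alpha\in\sigma(t)$, we attend to the tasks whose numbers lie in $\sigma(t)$. First, give each such new coordinate $y$ the value $1$ if $t\in A_y$ and $0$ otherwise. Then extend, within $\bbC(Y_\alpha)$, to decide $f(x_t)$ for each such function $f$. For fixed $t$ the condition changes at fewer than $\theta$ stages. So all the unions are conditions, including $q_t=\bigcup_{\alpha<\lambda^+}q^\alpha_t$.

Let $Y^*=\bigcup_{\alpha<\lambda^+}Y_\alpha$, which has size $\mu$. Since $\lambda^+\leq\mu$, every task is attended to for almost all $t$. Every $f\colon X\to\bbB(Y^*)$ has its range in some $\bbB(Y_\alpha)$. For almost all $t$, then, $q^\alpha_t$ decides $f(x_t)$, and $q_t$ decides it in the same way. It follows that
\[
g(f)=h(\{t\mid q_t\leq f(x_t)\})
\]
lies in $\bbB(Y_{\alpha+1})$ and that $g(\neg f)=\neg g(f)$. Clearly $g$ also preserves meets of fewer than $\theta$ functions. So $g\colon\bbB(Y^*)^X\to\bbB(Y^*)$ is a $\theta$-complete homomorphism. For $y\in Y^*$, it sends the constant function $b_y$ to $h(A_y)=b_y$. Hence it sends the constant function $p$ to $p$, for every $p\in\bbC(Y^*)$.

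Let $H\subseteq\bbC(Y^*)$ be generic. Every subset of $X$ in $V[H]$ has the form $f^H=\{x\mid f(x)\in H\}$ for some $f\colon X\to\bbB(Y^*)$ in $V$. If $f^H\subseteq f'^H$, some $p\in H$ satisfies $p\wedge f(x)\leq f'(x)$ for all $x$, so $p\wedge g(f)\leq g(f')$. Therefore $\{f^H\mid g(f)\in H\}$ is an ultrafilter on $X$, and membership in it does not depend on the choice of $f$. It is $\theta$-complete, because any sequence of fewer than $\theta$ representing functions lies in $V$. It is fine, because each $\xi<\lambda$ lies in $x_t$ for almost all $t$. As $\bbC(Y^*)\cong\Add(\theta,\mu)$, we are done.
\end{proof}

\begin{thmalph}\label{thm:C}
The following are equivalent.
\begin{enumerate}
\item $\theta$ is Cohen-compact.
\item Every $\theta$-independent family $\calA$ whose Boolean combinations have size at least $\abs\calA^{<\theta}$ is contained in a maximal one.
\end{enumerate}
If they hold, then a cardinal $\lambda$ carries a uniform maximal $\theta$-independent family if and only if $\cf(\lambda)\geq\theta$, and the family can be taken of size $2^\lambda$. If $2^\lambda=\lambda^+$ for all $\lambda\geq\theta$, they are also equivalent to the following.
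\begin{enumerate}[start=3]
\item Every $\theta$-independent family is contained in a maximal one.
\end{enumerate}
\end{thmalph}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition~\ref{prop:converse}. Assume (1) from now on.

For (2), let $\calA$ be indexed by $K$ and put $\lambda=\abs K^{<\theta}$, so that $\lambda^{<\theta}=\lambda$. By a recursion of length $\lambda$, choose pairwise disjoint sets $X_{p,\alpha}\subseteq\calA^p$ of size $\lambda$, for $p\in\bbC(K)$ and $\alpha<\theta$. On each of them take an independent family $\tup{C^{p,\alpha}_\xi\mid\xi<2^\lambda}$. The sets $\bigcup_pC^{p,\alpha}_\xi$ enlarge the trace of $\calA$ on $X_\alpha=\bigcup_pX_{p,\alpha}$ to an independent family. So Proposition~\ref{prop:main} applies.

If $\cf(\lambda)\geq\theta$, then $\lambda^{<\theta}=\lambda$ by Lemma~\ref{lem:basic}. Partition $\lambda$ into $\theta$ sets of size $\lambda$, and take a uniform independent family of size $2^\lambda$ on each. Proposition~\ref{prop:main}, with $K=\emptyset$, gives a uniform maximal family of size $2^\lambda$ on $\lambda$. Conversely, a uniform maximal family on $\lambda$ gives a uniform $\theta$-complete ideal on $\lambda$ by Fact~\ref{fact:kunen}, so $\cf(\lambda)\geq\theta$.

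Finally, assume $\GCH$ from $\theta$ onwards, and let $\calA$ be $\theta$-independent of size $\mu$. By (2), we may suppose that $\lambda=\abs{\calA^p}<\mu^{<\theta}$ for some $p$. A set that is dense below a condition has at least $\mu$ subsets, namely its intersections with members of $\calA$. So $\lambda\geq\theta$ and $\mu\leq2^\lambda=\lambda^+$.

Suppose that $\mu\leq\lambda$. From $\mu\leq\lambda<\mu^{<\theta}\leq\mu^+$ and Lemma~\ref{lem:basic}, we get $\lambda=\mu$ and $\cf(\mu)<\theta$. Then $\mu$ is a strong limit, and $\calA^p$ is the union of fewer than $\theta$ sets of size less than $\mu$. None of these is dense below any condition. By $\theta$-closure, some $\calA^q$ with $q\leq p$ misses all of them, which is absurd. Hence $\mu=2^\lambda$, and Proposition~\ref{prop:large} gives (3).
\end{proof}

The first part of the next corollary answers the second half of \cite[Question~5.1]{RS}.

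\begin{cor}
If $\kappa$ is strongly compact, there is a forcing extension in which $\kappa$ is strongly compact and every $\lambda$ with $\cf(\lambda)\geq\kappa$ carries a uniform maximal $\kappa$-independent family of size $2^\lambda$. If $\kappa$ is supercompact, we can arrange in addition that every $\kappa$-independent family is contained in a maximal one.
\end{cor}

\begin{proof}
In the extension of Theorem~\ref{thm:usuba}, $\kappa$ is Cohen-compact, so Theorem~\ref{thm:C} applies. If $\kappa$ is supercompact, first force $\GCH$ while preserving supercompactness \cite{Menas}. Then use Laver's preparation \cite{Laver}, a forcing of size $\kappa$ that makes supercompactness indestructible by $\kappa$-directed closed forcing. Afterwards $\kappa$ is Cohen-compact, and $2^\lambda=\lambda^+$ for all $\lambda\geq\kappa$.
\end{proof}

\section{What remains}\label{s:remains}

Without $\GCH$, Theorem~\ref{thm:C} and Proposition~\ref{prop:large} still extend the families that are small, or as large as possible, relative to their Boolean combinations. We have not settled the intermediate sizes.

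\begin{qn}
If $\theta$ is Cohen-compact, is every $\theta$-independent family contained in a maximal one?
\end{qn}

The extension property gives, for each $\lambda$, a cofinality-preserving extension in which $\theta$ is strongly compact up to $\lambda$. We do not obtain one model that works for all $\lambda$.

\begin{qn}
Is a Cohen-compact cardinal equiconsistent with a strongly compact cardinal?
\end{qn}

The exact consistency strength of a proper class of uniform families also remains open. If $2^\delta>\delta^+$, the ideal of Lemma~\ref{lem:trace} need not live on $\delta^+$, and our argument stops.

\begin{qn}
Can the hypothesis $2^\delta=\delta^+$ be removed from Theorem~\ref{thm:B}? In particular, do maximal $\aleph_1$-independent families of arbitrarily large cardinality imply that there is an inner model with a Woodin cardinal?
\end{qn}

\begin{thebibliography}{99}

\bibitem{ADU} A.~W. Apter, S.~Dimopoulos, and T.~Usuba, \emph{Strongly compact cardinals and the continuum function}, Ann. Pure Appl. Logic \textbf{172} (2021); arXiv:1901.05313.

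\bibitem{BM1} J.~Bagaria and M.~Magidor, \emph{Group radicals and strongly compact cardinals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1857--1877.

\bibitem{BM2} J.~Bagaria and M.~Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. \textbf{79} (2014), 266--278.

\bibitem{EF} M.~Eskew and V.~Fischer, \emph{Strong independence and its spectrum}, Adv. Math. \textbf{430} (2023); numbering as in arXiv:2103.04063.

\bibitem{Ham} J.~D. Hamkins, \emph{The lottery preparation}, Ann. Pure Appl. Logic \textbf{101} (2000), 103--146.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

\bibitem{Ket} J.~Ketonen, \emph{Strong compactness and other cardinal sins}, Ann. Math. Logic \textbf{5} (1972), 47--76.

\bibitem{Kun} K.~Kunen, \emph{Maximal $\sigma$-independent families}, Fund. Math. \textbf{117} (1983), 75--80.

\bibitem{Laver} R.~Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. \textbf{29} (1978), 385--388.

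\bibitem{Menas} T.~K. Menas, \emph{Consistency results concerning supercompactness}, Trans. Amer. Math. Soc. \textbf{223} (1976), 61--91.

\bibitem{RS} C.~Ryan-Smith, \emph{Proper classes of maximal $\theta$-independent families from large cardinals}, arXiv:2408.10137 (2024).

\bibitem{SZ} E.~Schimmerling and M.~Zeman, \emph{Characterization of $\square_\kappa$ in core models}, J. Math. Log. \textbf{4} (2004), 1--72.

\bibitem{Sol} R.~M. Solovay, \emph{Strongly compact cardinals and the GCH}, Proc. Sympos. Pure Math. \textbf{25}, Amer. Math. Soc., 1974, 365--372.

\bibitem{Steel} J.~R. Steel, \emph{PFA implies $\AD^{L(\mathbb R)}$}, J. Symb. Log. \textbf{70} (2005), 1255--1296.

\bibitem{Usu} T.~Usuba, \emph{A note on $\delta$-strongly compact cardinals}, Topology Appl. \textbf{301} (2021); arXiv:2001.02124.

\end{thebibliography}

\end{document}
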